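\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\we}{\mathsf{e}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mbox{\pounds}}
\begin{document}

\title{Boundary Conservation from Bulk Symmetry to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conservation laws of the membrane on a stretched horizon follow from the local symmetries of the bulk action. We show that they keep their two-derivative form, to all orders, in every effective theory built on Einstein gravity coupled to scalar electrodynamics, provided the fields on the membrane are dressed by local corrections. For the cubic curvature correction in four dimensions the dressing cannot be avoided. We also prove a converse: a metric field equation of any order which admits an undressed membrane agrees with a Lovelock equation on every metric with a Killing vector. In four or more dimensions the restriction to such metrics cannot be removed.
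\end{abstract}

An observer who stays outside a black hole needs no theory of its interior. The membrane paradigm \cite{PT,PW} exploits this by ending space-time at a time-like surface $\Sigma$ just outside the horizon and placing fictitious matter on it. The matter is read off from the boundary term in the variation of the action. Fairoos, Ghosh and Sarkar \cite{FGS} showed, for scalar electrodynamics and for Einstein gravity with a scalar, that its conservation laws express the invariance of the action under local transformations which do not vanish on $\Sigma$. These actions, however, are only the first terms of a derivative expansion.

A simple example shows what the higher terms do. We work in $d+1\geq3$ dimensions with mostly plus signature and $8\pi G=1$. Near $\Sigma$ we use the gauge
\begin{equation}\label{gauge}
ds^2=dr^2+h_{ab}(r,x)\,dx^adx^b,\qquad A_r=0 .
\end{equation}
The bulk is $r\leq0$, its outward normal is $n=\partial_r$, a dot denotes $\partial_r$, and $K_{ab}=\frac12\dot h_{ab}$. On a fixed background take the Lagrangian $-\frac14F^2-|\cD\phi|^2-V+\epsilon|\chi|^2$, where $\cD_\mu=\nabla_\mu-ieA_\mu$ and $\chi=\cD^\mu\cD_\mu\phi$. With $j^a=F^{a\nu}n_\nu$, the on-shell variation is
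\begin{equation}
\delta S=\int_\Sigma\sqrt{-h}\,\Big\{j^a\delta A_a-\big[(\dot\phi+\epsilon\dot\chi)^*\delta\phi-\epsilon\chi^*\delta\dot\phi+{\rm c.c.}\big]\Big\}.
\end{equation}
The membrane seems to have acquired a second scalar, conjugate to $\dot\phi$. Now add the surface Lagrangian $-\epsilon(\chi^*\dot\phi+{\rm c.c.})$. To first order in $\epsilon$ the square bracket becomes $\Phi^*\delta\tilde\phi+{\rm c.c.}$, with $\Phi=\dot\phi+\epsilon\dot\chi$ and $\tilde\phi=\phi+\epsilon\chi$. The original membrane is recovered, coupled to a dressed field $\tilde\phi$.

Does this always work? The example is special, since a bulk field redefinition removes its correction. No such redefinition removes the cube of the Weyl tensor \cite{GS}. The variation of that term contains $\delta K_{ab}$, and diffeomorphism invariance then gives a balance law with an additional force, even in vacuum.

In this article we prove four results. (I) A local dressing restores the conservation laws of \cite{FGS} for arbitrary higher-derivative corrections, to all orders. (II) For the Weyl-cubed term the dressing is necessary, even on shell. (III) A metric theory whose membrane is conserved without dressing, for an arbitrary source, is Lovelock gravity on all metrics with a Killing vector. (IV) Such a theory need not be Lovelock gravity on other metrics.

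We consider the Lagrangian
\begin{equation}\label{eft}
\cL=\cL_0+\sum_{m\geq1}\epsilon^m\cL_m,\qquad
\cL_0=\tfrac12R-\tfrac14F_{\mu\nu}F^{\mu\nu}-|\cD\phi|^2-V(|\phi|^2).
\end{equation}
Here $V$ is a polynomial, and each $\cL_m$ is any gauge invariant scalar polynomial in the Riemann tensor, $F_{\mu\nu}$, $\phi$, $\phi^*$ and their covariant derivatives. Fields and equations are formal power series in $\epsilon$ and may be truncated at any order. Variations have compact support, which may meet $\Sigma$.

Write $q=(h_{ab},A_a,\phi,\phi^*)$. We call an expression \emph{local} if it is covariant under $r$-independent diffeomorphisms and gauge transformations and is, at each order in $\epsilon$, polynomial in $q$, finitely many derivatives of $q$, $h^{ab}$ and $(-h)^{\pm1/2}$.

\noindent\textbf{(I)} \emph{For every theory \eqref{eft} there are a local surface term $\ell=\sqrt{-h}\,K+O(\epsilon)$, fields $Q=(\tilde h_{ab},\tilde A_a,\tilde\phi,\tilde\phi^*)$ with $Q-q$ local and $O(\epsilon)$, and local quantities
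\[
t_{ab}=Kh_{ab}-K_{ab}+O(\epsilon),\qquad j^a=F^{a\nu}n_\nu+O(\epsilon),\qquad\Phi=n^\mu\cD_\mu\phi+O(\epsilon),
\]
with $t_{ab}$ symmetric, such that for every solution and every time-like $\Sigma$ the action $S=\int\sqrt{-g}\,\cL+\int_\Sigma\ell$ obeys
\begin{equation}\label{var}
\delta S=\int_\Sigma\sqrt{-\tilde h}\,\Big[\tfrac12t^{ab}\delta\tilde h_{ab}+j^a\delta\tilde A_a-\Phi^*\delta\tilde\phi-\Phi\,\delta\tilde\phi^*\Big],
\end{equation}
and the membrane obeys
\begin{align}
\tilde D_aj^a&=ie\,(\tilde\phi^*\Phi-\tilde\phi\,\Phi^*),\label{charge}\\
\tilde D^at_{ab}&=\tilde F_{ba}j^a-\Phi^*\tilde\cD_b\tilde\phi-\Phi\,(\tilde\cD_b\tilde\phi)^* .\label{mom}
\end{align}
Derivatives and index positions in these equations refer to $\tilde h$ and $\tilde A$.}

To prove this we treat $r$ as a time variable and reduce the order of the action by field redefinitions, as in \cite{DS}, while keeping every total $r$-derivative. In the gauge \eqref{gauge}, $\sqrt{-g}\,\cL_0=L_0-\partial_r(\sqrt{-h}K)$, where
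\[
L_0=\sqrt{-h}\,\Big[\tfrac12(K^2-K_{ab}K^{ab})-\tfrac12h^{ab}\dot A_a\dot A_b-|\dot\phi|^2\Big]+\text{terms without }\partial_r .
\]
The quadratic form in $\dot q$ is non-degenerate for $d\geq2$, so $L_0$ has a Legendre transform $H_0(q,p)$. Take $z=(q,p)$ as independent variables, allow local expressions to be polynomial in $p$ and its derivatives, and set
\begin{equation}\label{first}
L=p\cdot\dot q-H_0(z)-\partial_r(\sqrt{-h}K)+\sum_{m\geq1}\epsilon^m\sqrt{-h}\,\cL_m .
\end{equation}
This differs from $\sqrt{-g}\,\cL$ by a quadratic form in $p-\partial L_0/\partial\dot q$. At $p=\partial L_0/\partial\dot q$ the two Lagrangians therefore have the same first variation.

Let $\cE=(-\dot p-\delta H_0/\delta q,\ \dot q-\delta H_0/\delta p)$ be the Euler--Lagrange expressions at $\epsilon=0$. Let $\simeq$ denote equality up to the divergence along $\Sigma$ of a local vector density. Every local, gauge invariant scalar density $B$ can be written as
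\begin{equation}\label{split}
B\simeq B_0(z)+X\cdot\cE+\partial_rY,
\end{equation}
where $B_0$, $X=(X_q,X_p)$ and $Y$ are local and $B_0$ has no $r$-derivatives. Indeed, by the definition of $\cE$, each component of $\dot z$ is a local expression without $r$-derivatives, plus or minus a component of $\cE$. By induction on $j$, the derivative $\partial_r^jz$ is a local expression without $r$-derivatives, plus terms which each contain a factor $D\cdots D\,\partial_r^i\cE$. Here $D$ is the tangential gauge covariant derivative. Substitute these formulas in the polynomial $B$. In every term containing $\cE$, choose one such factor and integrate its derivatives by parts. This gives \eqref{split}. All the steps are covariant, because $r$-derivatives of the tangential connections are tensors.

Suppose now that we have variables $Z=(Q,P)$, with $Z-z$ local and $O(\epsilon)$, in which
\begin{equation}\label{ind}
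L\simeq P\cdot\dot Q-H(Z)-\partial_r\ell+\epsilon^mB+O(\epsilon^{m+1}),
\end{equation}
where all terms are local and $H=H_0+O(\epsilon)$ has no $r$-derivatives of $Z$. For $m=1$ this is \eqref{first}. Split $B$ as in \eqref{split}, in the variables $Z$, and put
\[
Z'=Z+\epsilon^mX,\qquad H'=H-\epsilon^mB_0,\qquad\ell'=\ell+\epsilon^m(P\cdot X_q-Y).
\]
The shift of $Z$ changes $P\cdot\dot Q-H$ by $\epsilon^m[X\cdot\cE+\partial_r(P\cdot X_q)]$, up to a tangential divergence and $O(\epsilon^{m+1})$. It has a local inverse, found by iteration. Hence \eqref{ind} holds for the primed quantities with $m+1$ in place of $m$. Since step $m$ leaves lower orders untouched, we obtain to all orders
\begin{equation}\label{normal}
L\simeq P\cdot\dot Q-H(Q,P)-\partial_r\ell .
\end{equation}

On a bulk solution, with $p=\partial L_0/\partial\dot q$, the integral of $L$ is stationary under variations of $z$ supported away from $\Sigma$. Because $z$ is a local function of $Z$, it is also stationary under such variations of $Z$. So $Z$ satisfies Hamilton's equations for $H$. For a variation which preserves \eqref{gauge} and is supported in a collar of $\Sigma$, equation \eqref{normal} then gives
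\[
\delta S=\int_\Sigma P\cdot\delta Q .
\]
The same formula holds for any variation. A diffeomorphism and a gauge transformation, both trivial on $\Sigma$, restore \eqref{gauge} near $\Sigma$ without changing either side. A cutoff in $r$ splits the resulting variation into one of the kind just treated and one supported away from $\Sigma$, which contributes nothing on shell. Writing $P=\sqrt{-\tilde h}\,(\frac12t^{ab},j^a,-\Phi^*,-\Phi)$ gives \eqref{var}, and $P=\partial L_0/\partial\dot q+O(\epsilon)$ gives the stated leading terms.

We can now apply the symmetry argument of \cite{FGS}. The action is invariant under gauge transformations and under diffeomorphisms tangent to $\Sigma$. Since $Q-q$ is covariant, $Q$ transforms exactly as $q$ does. Inserting $\delta\tilde A_a=\partial_a\lambda$ and $\delta\tilde\phi=ie\lambda\tilde\phi$ in \eqref{var} gives \eqref{charge}. A diffeomorphism $\xi$ combined with $\lambda=-\xi^a\tilde A_a$ acts by
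\[
\delta\tilde h_{ab}=2\tilde D_{(a}\xi_{b)},\qquad\delta\tilde A_a=\xi^b\tilde F_{ba},\qquad\delta\tilde\phi=\xi^b\tilde\cD_b\tilde\phi ,
\]
and gives \eqref{mom}. This proves (I). The membrane needs no new fields and no new forces at any order.

For pure gravity with $\cL_1$ a function of the Riemann tensor, the first correction is explicit. As in \cite{DSSY}, for variations preserving \eqref{gauge} near $\Sigma$ we have
\begin{equation}\label{psi}
\delta\!\int\!\sqrt{-g}\,\cL_1=-\frac12\int\!\sqrt{-g}\,E^{\mu\nu}\delta g_{\mu\nu}+\int_\Sigma\!\sqrt{-h}\,\big(\Psi^{ab}\delta K_{ab}+\Pi^{ab}\delta h_{ab}\big),
\end{equation}
where $\Psi^{ab}=\partial\cL_1/\partial\dot K_{ab}$ and $\Pi^{ab}$ is local. In terms of $p^{ab}=\frac12\sqrt{-h}(Kh^{ab}-K^{ab})$, the term in $\delta K$ equals $-X_{ab}\delta p^{ab}$ up to terms in $\delta h$, with $X_{ab}=2\Psi_{ab}-\frac2{d-1}\Psi^c{}_c\,h_{ab}$. Adding $\epsilon\,p^{ab}X_{ab}$ to $\ell$ turns it into $p^{ab}\delta X_{ab}$, so we may take
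\begin{equation}
\tilde h_{ab}=h_{ab}+2\epsilon\Big(\Psi_{ab}-\frac{\Psi^c{}_c}{d-1}h_{ab}\Big)+O(\epsilon^2).
\end{equation}
For $\cL_1=R^2$ we have $\Psi^{ab}=-4Rh^{ab}$, and $\tilde h=(1+\frac{8\epsilon R}{d-1})h$ is induced by the Einstein frame metric. In general $\Psi^{ab}$ depends on the normal of $\Sigma$.

One may suspect that a better choice of stress tensor, or of bulk metric, would make the dressing unnecessary. We test this in four dimensions on
\begin{equation}\label{cubic}
\cL=\tfrac12R+\epsilon\,(\alpha\,W^3+\beta\,R\,W^2),
\end{equation}
where $W^2=W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma}$ and $W^3=W^{\mu\nu}{}_{\rho\sigma}W^{\rho\sigma}{}_{\gamma\delta}W^{\gamma\delta}{}_{\mu\nu}$ are built from the Weyl tensor. The coupling $\beta$ accounts for all parity-even four-derivative redefinitions of the bulk metric. In vacuum such a redefinition is a multiple of $W^2g_{\mu\nu}$. It therefore shifts $\beta$, and otherwise adds only terms at least quadratic in the Ricci tensor, which do not affect the solutions at order $\epsilon$.

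\noindent\textbf{(II)} \emph{Unless $\alpha=\beta=0$, there is no local $t^{(1)}_{ab}$ such that
\[
D^a\big(Kh_{ab}-K_{ab}+\epsilon\,t^{(1)}_{ab}\big)=O(\epsilon^2)
\]
on every time-like surface in every local solution of \eqref{cubic} to order $\epsilon$. Here $D_a$ is the derivative of the induced metric.}

The field equation is $G_{\mu\nu}+\epsilon E_{\mu\nu}=0$, and the Codazzi equation reads $D^a(Kh_{ab}-K_{ab})=-G_{nb}$, where an index $n$ means contraction with the normal. So $t^{(1)}$ would satisfy
\begin{equation}\label{need}
D^at^{(1)}_{ab}=-E_{nb}
\end{equation}
on every vacuum metric which extends locally to a solution to order $\epsilon$. We construct vacuum metrics on which this fails.

Let $\Sigma$ be flat, with Cartesian coordinates $(x^0,x,y)$, and let $A,B$ run over $x,y$. Choose an analytic, doubly periodic, positive definite symmetric matrix $\tau_{AB}(x,y)$ with $\partial^A\tau_{AB}=0$, and set
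\begin{equation}\label{data}
K^0{}_0=\kappa\equiv\sqrt{\det\tau},\qquad K_{0A}=0,\qquad K_{AB}=(\tr\tau-\kappa)\,\delta_{AB}-\tau_{AB}.
\end{equation}
Then $K=\tr\tau-\kappa$, $K\delta_{AB}-K_{AB}=\tau_{AB}$ and $K_{ab}K^{ab}=K^2$, so the vacuum constraints hold. The Cauchy--Kovalevskaya theorem gives a static, periodic vacuum metric near $\Sigma$.

This metric extends locally to order $\epsilon$. Keep $h$ flat on $\Sigma$ and change $Kh_{ab}-K_{ab}$ by $\epsilon\,\theta_{ab}(x,y)$. The corrected constraints are $\partial^a\theta_{ab}=E_{nb}$ and $K^{ab}\theta_{ab}=-E_{nn}$. The first is solved for $\theta_{x0},\theta_{xy},\theta_{xx}$ by integration in $x$, and the second for $\theta_{00}$, since $\kappa\neq0$. The Cauchy--Kovalevskaya theorem then solves the linearized evolution equations, and the constraints propagate because $\nabla^\mu E_{\mu\nu}=0$.

Equation \eqref{need} therefore applies. Since $t^{(1)}$ is periodic, the average $\langle E_{nx}\rangle$ over a period cell must vanish. To compute it, make all three coordinates on $\Sigma$ periodic and apply \eqref{psi} to the diffeomorphism generated by $\partial_x$, cut off in $r$ away from $\Sigma$. The left side is zero and $\partial_xh_{ab}=0$ on $\Sigma$, so
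\begin{equation}\label{avg}
\langle E_{nx}\rangle=\langle\Psi^{ab}\partial_xK_{ab}\rangle .
\end{equation}

The Weyl tensor acts on bivectors and commutes with the Hodge star, whose square is $-1$. It is thus a complex $3\times3$ matrix $\we\pm i\wb$, with $\we_{ab}=W_{nanb}$ and $\wb^a{}_b=\frac12\varepsilon^{acd}W_{cdnb}$, and
\[
W^2=8\tr(\we^2-\wb^2),\qquad W^3=16\tr(\we^3-3\,\we\,\wb^2).
\]
The derivative $\dot K_{ab}$ enters $\we$ as $-\frac12$ times its trace-free part, enters $R$ as $-2h^{ab}\dot K_{ab}$, and does not enter $\wb$. In vacuum, therefore,
\[
\Psi^a{}_b=-24\alpha\,(\we^2-\wb^2)^a{}_b+8(\alpha-2\beta)\tr(\we^2-\wb^2)\,\delta^a_b .
\]
For the data \eqref{data}, the Gauss equation makes $\we$ algebraic in $K_{ab}$. By the Codazzi equation the only components of $\wb$ are $\wb_{0A}=\wb_{A0}=\pm\varepsilon_{AB}\partial_B\kappa$. Hence
\[
-\tr\wb^2=2|\partial\kappa|^2,\qquad-(\wb^2)^{ab}\partial_xK_{ab}=\partial_x\tau^{AB}\,\partial_A\kappa\,\partial_B\kappa .
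\]
Under $\tau(x,y)\to\tau(\lambda x,\lambda y)$, the $\we^2$ terms of \eqref{avg} scale as $\lambda$ and the $\wb^2$ terms as $\lambda^3$. The latter must then vanish on their own:
\begin{gather}
3\alpha J_1=2(\alpha-2\beta)J_2,\\
J_1=\langle\partial_x\tau^{AB}\,\partial_A\kappa\,\partial_B\kappa\rangle,\qquad J_2=\langle|\partial\kappa|^2\,\partial_xK\rangle .\nonumber
\end{gather}
First take $\tau={\rm diag}(1,f^2)$ with $f=3+\sin x+\sin2x$. Then $J_1=0$ and $J_2=\langle(2f-1)f'^3\rangle=15/2$, so $\alpha=2\beta$. Next take, for small $s$,
\[
\tau=\begin{pmatrix}1+s\sin y&0\\0&1+s\sin x\end{pmatrix}+s\sin(x+y)\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
Now $\kappa=1+\frac s2[\sin x+\sin y+2\sin(x+y)]+O(s^2)$, and up to $O(s^4)$
\[
J_1=\frac{s^3}4\Big\langle\cos(x+y)(\cos x-\cos y)^2+\cos x\,\big(\cos y+2\cos(x+y)\big)^2\Big\rangle=\frac{s^3}8 .
\]
So $\alpha=0$, and then $\beta=0$. This proves (II). In particular, no local surface term brings the variation of the cubic theory to the form \eqref{var} with $\tilde h=h$.

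We now reverse the logic and ask what an undressed membrane implies about the bulk. We drop the expansion in $\epsilon$, and we do not assume an action. Consider a field equation $E_{\mu\nu}[g]=T_{\mu\nu}$. Here $E_{\mu\nu}$ is a symmetric tensor, covariant under all changes of coordinates, given for all Lorentzian metrics by a smooth function of $g$ and finitely many of its derivatives, and satisfying $\nabla^\mu E_{\mu\nu}=0$ identically. We say that $E$ \emph{admits an undressed membrane} if there is a symmetric tensor $t_{ab}$, smooth in $h_{ab}(r,x)$ and finitely many of its derivatives, such that
\begin{equation}\label{law}
D^at_{ab}=-E_{nb}
\end{equation}
for every metric and every time-like $\Sigma$. This is the law $D^at_{ab}=-T_{nb}$ of \cite{FGS}, with the source left arbitrary.

The Lovelock tensors are the constant linear combinations of
\[
\delta^{\mu\,\alpha_1\cdots\alpha_{2m}}_{\nu\,\beta_1\cdots\beta_{2m}}\,R^{\beta_1\beta_2}{}_{\alpha_1\alpha_2}\cdots R^{\beta_{2m-1}\beta_{2m}}{}_{\alpha_{2m-1}\alpha_{2m}},\qquad0\leq2m\leq d .
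\]
They admit undressed membranes \cite{Myers,JMS,KK}. By Lovelock's theorem \cite{Lovelock}, they are the only covariant, symmetric, divergence-free tensors depending on at most second derivatives of $g$. In the next statement the number of derivatives is unrestricted.

\noindent\textbf{(III)} \emph{If $E$ admits an undressed membrane, there is a single Lovelock tensor $\cG$ such that $E[g]=\cG[g]$ for every metric with a non-zero Killing vector. Moreover, $E-\cG=O(s^{d+1})$ along every smooth family of metrics $g_s$ with $g_0$ flat.}

We first show that \eqref{law} limits the number of normal derivatives. Let $g$ have a Killing vector $\xi$, non-vanishing in the region considered, and let $\Sigma$ be tangent to it. Choose the coordinates \eqref{gauge} in a small box so that $\xi=\partial_x$, and write $\sE=\sqrt{-g}\,E$. Perturb $h_{ab}\to h_{ab}+su_{ab}$, where $u$ may depend on $x$ and has compact support on each slice of constant $r$. Put $u_j=\partial_r^ju$. On any one slice the $u_j$ can be prescribed independently. The linearization of $\sE^{ab}$ is $\sum_j(\sL_ju_j)^{ab}$, where the $\sL_j$ are differential operators along the slice.

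Let $\cP(r)$ be the integral over the slice of the coefficient of $s^2$ in $\sE^r{}_x$. It is a quadratic form in the $u_j$. The identity $\partial_\mu\sE^\mu{}_x=\frac12\sE^{\mu\nu}\partial_xg_{\mu\nu}$ gives
\begin{equation}\label{flux}
\dot\cP=\frac12\sum_j\int(\sL_ju_j)^{ab}\,\partial_x(u_0)_{ab}.
\end{equation}
If $u_0=0$ on a slice, then $\partial_x$ remains a Killing vector of its induced metric. There \eqref{law} reads $\sE^r{}_x=-\partial_a(\sqrt{-h}\,t^a{}_x)$, so $\cP=0$. Since this applies to every slice,
\[
\cP=\sum_{j\geq0}\cP_j(u_0,u_j)
\]
for some $r$-dependent bilinear forms $\cP_j$. Differentiate in $r$ and then set $u_0=0$ on a slice. By \eqref{flux}, $\sum_{j\geq1}\cP_j(u_1,u_j)=0$, so $\cP_j=0$ for $j\geq2$. Thus $\dot\cP$ involves only $u_0,u_1,u_2$. For $j\geq3$, equation \eqref{flux} now says that $\sL_ju_j$ is independent of $x$. As it has compact support, it vanishes:
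\begin{equation}\label{two}
\sL_j=0\qquad(j\geq3).
\end{equation}

Next restrict $\sE$ to metrics independent of a coordinate $x$, in a general gauge, and let $i,j$ now label the other $d$ coordinates. Let $m$ be the order of this restriction, and suppose $m\geq3$. For covectors with $k_x=0$, consider its principal symbol
\[
\sigma^{\mu\nu\,\alpha\beta}(k)=\frac{\partial\sE^{\mu\nu}}{\partial g_{\alpha\beta,i_1\cdots i_m}}\,k_{i_1}\cdots k_{i_m},
\]
which is covariant under coordinate changes preserving $\partial_x$. The highest derivatives in $\nabla_\mu E^{\mu\nu}=0$ give $k_\mu\sigma^{\mu\nu\,\alpha\beta}=0$. Covariance under $x$-independent infinitesimal diffeomorphisms gives $\sigma^{\mu\nu\,\alpha\beta}k_\alpha=0$. A space-like $k$ is normal to a time-like surface tangent to $\partial_x$. By these two identities only the components of $\sigma(k)$ tangent to that surface can be non-zero, and they vanish by \eqref{two}. The space-like $k$ form a non-empty open subset of $\{k_x=0\}$, so the polynomial $\sigma$ is zero, a contradiction. Hence on these metrics $\sE$ depends only on $g$, $\partial g$ and $\partial^2g$.

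It is in fact a polynomial of degree at most $d$ in $\partial^2g$. We use an argument of the type found in \cite{Lovelock,AD}. Let $\partial_k$ stand for any of the commuting operators $k_ik_j\,\partial/\partial g_{\alpha\beta,ij}$. The third derivatives in
\begin{equation}\label{bianchi}
\partial_i\sE^{i\nu}+\Gamma^\nu_{\alpha\beta}\sE^{\alpha\beta}=0
\end{equation}
must cancel, so $k_i\,\partial_k\sE^{i\nu}=0$. Therefore $\partial_{k^{(1)}}\cdots\partial_{k^{(d)}}\sE^{i\nu}$ gives zero when contracted on $i$ with any of $k^{(1)},\dots,k^{(d)}$. It vanishes when these covectors are independent, and by continuity always. Thus $\sE^{i\nu}$ has degree at most $d-1$. By \eqref{bianchi}, $\Gamma^\nu_{xx}\sE^{xx}$ has degree at most $d$. Since $\Gamma^\nu_{xx}=-\frac12g^{\nu i}\partial_ig_{xx}$ is a non-zero vector for a dense set of $(g,\partial g)$, the same bound holds for $\sE^{xx}$.

We can now identify $\cG$. Expand $E[\eta+\gamma]$ in powers of an arbitrary $\gamma_{\mu\nu}$ and its derivatives. The term of degree $l$ is a multilinear operator with constant coefficients, whose symbol is a polynomial in $l$ momenta. If $l\leq d$, any $l$ momenta annihilate some constant vector $\xi\neq0$. On metrics invariant under $\xi$ the tensor $E$ is of second order. So the parts of the symbol of degree three or more in any one momentum vanish identically. The Taylor polynomial of $E$ of degree $d$ thus contains at most second derivatives of $\gamma$.

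Evaluated at the origin of normal coordinates, this Taylor polynomial is a Lorentz covariant polynomial of degree at most $d$ in the Riemann tensor. Call it $\cG$. Along a family $g_s$ with $g_0$ flat, the Taylor coefficients of $g_s-\eta$ in normal coordinates are $O(s)$ at every point. Hence $E-\cG=O(s^{d+1})$, and so $\nabla^\mu\cG_{\mu\nu}=O(s^{d+1})$. Apply this to $g_s=\eta+s(g-\eta)$, with $g$ any metric in normal coordinates. These coordinates are normal for every $g_s$, and at the origin $\nabla^\mu\cG_{\mu\nu}$ is a polynomial in $s$ of degree at most $d$. It must vanish. By Lovelock's theorem, $\cG$ is a Lovelock tensor.

Finally, let $g$ have the Killing vector $\xi=\partial_x$, and fix a point $o$. There is a flat, $x$-independent metric $g_0$ with the same value and first derivatives as $g$ at $o$. To find it, take the flat metric defined by normal coordinates of $g$ at $o$. It has a Killing vector $\xi_0$ with the same value and first derivatives as $\xi$. Pull it back by the map which sends $(x,y^i)$ to the point reached from $(0,y^i)$ by flowing along $\xi_0$ for time $x$. With $o$ as the origin this map is the identity up to third-order terms, and it carries $\partial_x$ to $\xi_0$, as required. Along $g_0+s(g-g_0)$, the value of $E-\cG$ at $o$ is a polynomial in $s$ of degree at most $d$, and it is $O(s^{d+1})$. So it vanishes at $s=1$. The zeros of a non-zero Killing vector on a connected space-time are nowhere dense, and continuity completes the proof of (III).

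In four dimensions $\cG$ is a combination of $G_{\mu\nu}$ and $g_{\mu\nu}$. An undressed membrane therefore leaves no room for a higher-curvature correction to any stationary or axisymmetric solution. Also, each Taylor coefficient of $g-\eta$ in normal coordinates carries at least two derivatives. So a polynomial $E$ which admits an undressed membrane, and has fewer than $2(d+1)$ derivatives in each term, equals $\cG$ on all metrics. With more derivatives this is false.

\noindent\textbf{(IV)} \emph{For $d+1\geq4$ there is a scalar polynomial $I$ in the Riemann tensor and its covariant derivatives such that, for every large integer $w$, the field equation of the Lagrangian $I^w$ has order at least four and admits an undressed membrane with local $t_{ab}$.}

The idea behind the proof is Gromov's observation that a generic underdetermined linear equation can be solved by differentiation alone \cite{Gromov}. Equation \eqref{law} is underdetermined, but the resulting formula for $t_{ab}$ has denominators, which vanish when the induced metric is too symmetric. We show that one bulk scalar clears these denominators for all surfaces at once.

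Fix a large $N$ and put $c=d(d+1)/2$. At a point of $\Sigma$ choose the $x^a$ in \eqref{gauge} to be normal coordinates of the induced metric. Let $\mathsf J$ be the affine space of Taylor coefficients of $h_{ab}(r,x)$ up to order $N$, now allowed to be complex. The condition
\begin{equation}\label{kill}
\Lie_\xi h_{ab}=O(|x|^N)\quad\text{on }\Sigma
\end{equation}
is a linear system for the Taylor coefficients of $\xi^a$ up to order $N$, with a matrix polynomial on $\mathsf J$. Let $\cZ\subset\mathsf J$ be the set where it has a non-zero solution. This is the common zero set of the minors whose size is the number of unknowns.

We count the parameters needed to describe the points of $\cZ$ up to a change of coordinates, taking $h$ and $\xi$ to be polynomials. If $\xi(0)\neq0$, holomorphic coordinates on $\Sigma$ with $\xi=\partial_1$ make the Taylor polynomial of $h_{ab}(0,x)$ independent of $x^1$. It then has $O(N^{d-1})$ coefficients. If $\xi(0)=0$, the lowest homogeneous part of $\xi$ is a Killing vector of $\eta$, so it is a non-zero linear field $\Lambda x$. The flow of $\xi$ fixes the origin and preserves $h$ through order $N-1$. As Taylor coefficients in normal coordinates are tensors, the part of $h_{ab}(0,x)$ of degree less than $N$ is invariant under $\Lambda x$. This part is then determined by its restriction to an affine hyperplane somewhere transverse to $\Lambda x$. Including $\Lambda$ and the coefficients of degree $N$, we again have $O(N^{d-1})$ parameters. In both cases the terms divisible by $r$ are free. Hence the values taken on $\cZ$ by any list of polynomial bulk scalars of order at most $N$ lie in an algebraic set of dimension at most
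\[
N_1=c\binom{N+d}{d+1}+O(N^{d-1}).
\]

There are more independent scalars than this. The bulk metric has $(c+d+1)\binom{N+d+1}{d+1}$ Taylor coefficients up to order $N$. The normal coordinate condition $g_{\mu\nu}x^\nu=\eta_{\mu\nu}x^\nu$ imposes at most $(d+1)\binom{N+d+2}{d+1}$ linear equations on them. What remains is the action of the orthogonal group, of dimension $c$. In Euclidean signature this group is compact, so its polynomial invariants separate orbits, and by complexification the number of algebraically independent invariants is the same in every signature. That number is therefore at least
\[
N_2=c\binom{N+d+1}{d+1}-(d+1)\binom{N+d+1}{d}-c .
\]
Subtracting,
\begin{equation}
N_2-N_1=\frac{(d+1)(d-2)}2\,\frac{N^d}{d!}+O(N^{d-1}),
\end{equation}
which is positive for $d\geq3$ and large $N$. Some non-zero polynomial in $N_2$ independent scalars then vanishes on $\cZ$. Multiplying by the polynomial with conjugate coefficients, we obtain a real scalar $I\not\equiv0$, of order at most $N$, which vanishes on $\cZ$.

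By Hilbert's Nullstellensatz, some power $I^l$ is a polynomial combination of the minors. By Cramer's rule, each minor times $\xi^a(0)$ is a polynomial combination of the Taylor coefficients of $\Lie_\xi h$. So the same is true of $I^l\xi^a(0)$, and by taking real parts the coefficients can be chosen real. They can also be chosen covariant. They lie in a finite-dimensional, completely reducible representation of the Lorentz group of $\Sigma$, and their projection on its invariant part satisfies the same identity. We obtain a differential operator $\mathcal M$ along $\Sigma$, with local coefficients, such that
\[
I^l\,\xi^e=\mathcal M^{e\,ab}\,D_{(a}\xi_{b)}
\]
for all metrics, all time-like surfaces and all tangent $\xi$. Contracting with an arbitrary covector $v_e$ and integrating by parts gives
\begin{equation}\label{adj}
I^l\,v_b=-D^a(\mathcal M^\dagger v)_{ab},
\end{equation}
with $\mathcal M^\dagger v$ symmetric.

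In the field equation of $I^w$, the factor $I^{w-1}$ is differentiated at most $N$ times. For $w>l+N$ we thus have $E_{\mu\nu}=I^lC_{\mu\nu}$ with $C$ a polynomial tensor. Taking $v_b=C_{nb}$ in \eqref{adj} gives \eqref{law}.

It remains to bound the order of $E$ from below. The scalar $I$ vanishes in flat space but not identically, so it has some order $m\geq2$. Let a prime denote the derivative in the direction $\delta g_{\alpha\beta,\mu_1\cdots\mu_m}=a_{\alpha\beta}k_{\mu_1}\cdots k_{\mu_m}$. These directions span the space of $m$-th derivatives, so we can choose $a$, $k$ and the metric with $II'\neq0$ at a point. The symbol of order $2m$ of the linearized field equation, contracted twice with $a$, is a non-zero multiple of
\[
(I^w)''=wI^{w-2}\big[(w-1)I'^2+II''\big].
\]
This vanishes for at most one $w$. So $E$ has order $2m\geq4$ for all large $w$, which proves (IV). Since \eqref{law} is linear in $E$, the theory $\frac12R+\epsilon I^w$ has an exactly conserved undressed membrane at finite $\epsilon$.

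These results should be set beside earlier work. The symmetry derivation of the gravitational conservation law also appears in the work of Jacobson, Mohd and Sarkar \cite{JMS}, who build on Brown and York \cite{BY} and include the Gauss--Bonnet term. Membranes have been constructed for Lovelock \cite{KK}, $f(R)$ \cite{CPS} and scalar-Gauss--Bonnet \cite{JH} gravity. For general actions, Harlow and Wu \cite{HW} define a Brown--York tensor on the assumption that suitable boundary conditions exist, possibly on normal derivatives of the metric. The surface term of Deruelle et al.\ \cite{DSSY} requires $\Psi^{ab}$ as additional boundary data. Cremonini, Liu and Szepietowski \cite{CLS} give a perturbative surface term for curvature-squared corrections at first order. Result (I) covers every correction at every order, and imposes no condition on $\Sigma$ other than that it be time-like.

Perturbative reduction of order is itself an old method \cite{JLM,EW,DS}. The application closest to ours is by Glavan, Mukohyama and Zlosnik \cite{GMZ}, who bring Riemann-cubed gravity to canonical form on space-like slices at first order in the coupling. In (I) the reduction is carried out in the gauge \eqref{gauge}, where no constraint algebra has to be followed from order to order, and bulk symmetry supplies the conservation laws at the end. We know of no earlier statement of (II), (III) or (IV).

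Quantum effects are included in (I) to the extent that they are local, as are the terms obtained by integrating out heavy fields without anomalies. The Hawking flux proposed in \cite{FGS} depends on the state of the light fields, and we have not derived it. We also make no claim about convergence in $\epsilon$ or about the limit in which $\Sigma$ becomes null. The dressing may contain powers of $K_{ab}$, so a truncation should be used with the stretched horizon well outside a cutoff length from the true one.

The essay \cite{FGS} closed by asking whether the passage from bulk to boundary can be run backwards. For the field equations, the answer depends on which geometry the membrane is assigned. With a dressed metric, every effective theory \eqref{eft} has the same conservation laws, so their form does not select among these theories. With the induced metric, conservation fixes the bulk equation, up to the Lovelock couplings, on every space-time with a continuous symmetry. Whether it does so on all space-times in three dimensions, where the count behind (IV) fails, is left open.

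\end{document}
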